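# Exact Working Criteria for Cyclic Quantum Amplifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which finite quantum ladders can gain ergotropy from a thermal reservoir. Our condition is necessary and sufficient and replaces the necessary criterion of Menczel, Flindt and Brandner for cyclic quantum amplifiers. We also construct cycles with positive work output, which use only weak pulses and never invert the level populations. These results decide whether cyclic amplification is possible for all three-level ladders, all ladders with non-decreasing or non-concave rates, and every fixed continuous rate profile in the limit of many levels. For three-level amplifiers, we further show that the hot temperature must exceed twice the cold one under any protocol, and that this factor is optimal.

## I. Introduction

Since the work of Scovil and Schulz-DuBois, the maser has served as the standard example of a heat engine with coherent output [1,2]. The signal in such a device leaves the energy levels of the medium unchanged. It can therefore draw only on the ergotropy, the part of the internal energy that is accessible to unitary operations [3]. Whether a thermal reservoir can replenish this resource is a subtle question. Coherent power generation is impossible in linear response [4], and the ergotropy gained under thermal operations is limited both by free energy [5] and by the dimension of the environment [6].

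Menczel, Flindt and Brandner proposed an amplifier that is coupled to a single reservoir with a periodically changing temperature [7]. For media with equally spaced levels, they showed that a constant $\Phi_{\max}$, built from the transition rates, must be positive for the device to work. This test excludes qubits and harmonic oscillators. It does not tell whether a medium that passes it can amplify, and positive output was demonstrated only for a family of three-level systems. In closely related earlier work, De Palma, Mari, Lloyd and Giovannetti proved that zero-temperature decay along a ladder preserves passivity precisely when the rates are concave in the level index [8].

Here we find the exact condition for ergotropy production and complement it with sufficient conditions for cyclic operation. Section II fixes the model. Section III states the criteria and then derives them. Section IV treats ladders with three, four and five levels, and Sec. V discusses what remains open.

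## II. Setup

### A. Quantum Ladders

We adopt the model of Ref. [7] with a finite number $N\ge3$ of levels. Energies are measured in units of the level spacing $\hbar\omega$, temperatures in units of $\hbar\omega/k_B$, and times in units of the inverse coupling rate $1/\gamma$. The Hamiltonian and the jump operator are

$$H=\sum_{n=1}^N n\,|n\rangle\langle n|,\qquad L=\sum_{n=1}^{N-1}\ell_n|n+1\rangle\langle n|, \tag{1}$$

with $\ell_n>0$. The state obeys

$$\dot\rho=-i(\omega/\gamma)[H,\rho]+\nu\,\mathcal D[L]\rho+(\nu+1)\,\mathcal D[L^\dagger]\rho, \tag{2}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$ and $\nu=1/(e^{1/T}-1)$.

A protocol prescribes the temperature $T$ and the basis $|n\rangle$ as periodic, piecewise smooth functions of time. Seen from this basis, an abrupt rotation acts on the state as an instantaneous pulse, like the $\pi$-pulse of Ref. [7]. We say that a ladder *amplifies* if some protocol has a periodic state with positive work output $W$ per cycle.

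The medium is characterized by its rates $a_n\equiv\ell_n^2$, with $a_0\equiv a_N\equiv0$, and their curvatures

$$\kappa_n\equiv2a_n-a_{n-1}-a_{n+1},\qquad 1\le n\le N-1. \tag{3}$$

A ladder is *concave* if all $\kappa_n$ are non-negative.

### B. Ergotropy Production

Let $r_1\ge\dots\ge r_N$ be the eigenvalues of $\rho$, with eigenvectors $|r_n\rangle$. We set $r_{N+1}\equiv0$, $d_n\equiv r_n-r_{n+1}$ and $w_{nm}\equiv|\langle r_n|L|r_m\rangle|^2$. The eigenvalues are Lipschitz continuous in time, also across pulses. For almost all times $\dot r_n=\langle r_n|\dot\rho|r_n\rangle$, if the eigenvectors are chosen to diagonalize $\dot\rho$ within degenerate eigenspaces. With the flows $I_{nm}\equiv[(\nu+1)r_n-\nu r_m]w_{nm}$, Eq. (2) gives

$$\dot r_n=\sum_m(I_{mn}-I_{nm}),\qquad \dot Q\equiv\operatorname{tr}[H\dot\rho]=-\sum_{n,m}I_{nm}. \tag{4}$$

Hence, for any real vector $K$,

$$\mathcal J^K\equiv\dot Q-K\cdot\dot r=\sum_{n,m}(K_n-K_m-1)\,[r_n+\nu(r_n-r_m)]\,w_{nm}. \tag{5}$$

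The ergotropy is $\operatorname{tr}[H\rho]-\sum_n nr_n$. The choice $K_n=n$ therefore yields its reservoir-induced production rate, which we denote by $\mathcal J$. Since energy and spectrum are restored after one period $\tau$,

$$W=\int_0^\tau\dot Q\,dt=\int_0^\tau\mathcal J\,dt. \tag{6}$$

We will also use a more flexible form of Eq. (6), following the idea of storage functions in control theory [9]. Let $F(r)$ be the minimum of finitely many affine functions. Along a cycle, $F$ is periodic and Lipschitz continuous. Almost everywhere $\dot F=K\cdot\dot r$, where $K$ is the gradient of any of the affine functions that attain the minimum. Thus $W=\int_0^\tau\mathcal J^K dt$ with this state-dependent $K$.

## III. Working Criterion

### A. Necessary and Sufficient Conditions

Our main result is the following. *There exist a state and a temperature with $\mathcal J>0$ if and only if*

$$\boxed{\ \Delta\equiv\max\{-\kappa_1,\dots,-\kappa_{N-1},\ a_{N-3}-a_{N-2}\}>0.\ } \tag{7}$$

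By Eq. (6), a ladder with $\Delta\le0$ cannot amplify. No argument based only on the sign of $\mathcal J$ over all states and temperatures can exclude further media.

Our second result guarantees that a working cycle exists. *A ladder amplifies if*

$$\kappa_k<0\quad\text{for some }k, \tag{8}$$

*or if there are positive integers $k$ and $b$ such that*

$$\frac{a_k}{a_{k+1}}>1+\frac{e}{b^2}\quad\text{and}\quad N-1-k\ge b\,(1+2\ln b), \tag{9}$$

where $e$ is Euler's number. In both cases, two temperatures and two weak pulses suffice, and the level populations stay strictly ordered throughout the cycle. Under condition (8), any cold temperature will do if the hot one is high enough.

These results have two consequences.

1. If $a_{N-3}\le a_{N-2}$, the ladder amplifies *if and only if* it is not concave. This case includes all three-level ladders and all ladders with $a_1\le\dots\le a_{N-1}$.
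2. Let $a_n\propto f(n/N)$ for $1\le n\le N-1$, with $f$ positive and continuous on $(0,1)$. If $f$ is concave and non-decreasing, the ladder amplifies for no $N$. For every other $f$, it amplifies for all sufficiently large $N$.

As an illustration, consider a spin $S$, for which $N=2S+1$ and $a_n=n(N-n)$. Here $\kappa_n=2$ and $a_{N-3}-a_{N-2}=N-5$. Thermal relaxation can thus raise its ergotropy exactly when $S\ge5/2$, and all sufficiently large spins amplify.

Finally, condition (8) is equivalent to *spontaneous inversion*, the possibility of inverting a passive state by temperature changes alone. We thus have the chain

$$\text{spontaneous inversion}\ \Rightarrow\ \text{amplification}\ \Rightarrow\ \Delta>0\ \Rightarrow\ \Phi_{\max}>0. \tag{10}$$

Section IV shows that none of these implications can be reversed.

### B. Derivation of the Bound

We first prove that $\Delta\le0$ implies $\mathcal J\le0$. The strategy is to split $\mathcal J$ into terms that depend only on the eigenvectors of $\rho$, to bound each term up to a contribution of the top level, and to cancel this contribution by counting dimensions.

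As noted in Ref. [7], $(n-m-1)(r_n-r_m)\le0$ for all $n$ and $m$. Dropping the part of $\mathcal J$ proportional to $\nu$ and writing $r_n=\sum_{k\ge n}d_k$ gives

$$\mathcal J\le\sum_{k=1}^N d_kJ_k,\qquad J_k\equiv\sum_{n=1}^k\sum_{m=1}^N(n-m-1)\,w_{nm}. \tag{11}$$

The sums $J_1$ and $J_2$ contain no positive coefficient. It remains to consider $3\le k\le N$.

Let $P_j$ project onto $|r_1\rangle,\dots,|r_j\rangle$, and let $\bar P_j\equiv1-P_j$. The operators $A\equiv LL^\dagger$ and $D\equiv L^\dagger L-LL^\dagger$ are diagonal in the energy basis, with entries $a_{n-1}$ and $a_n-a_{n-1}$, respectively. With $(x)_+\equiv\max\{x,0\}$ and indicator functions $\mathbf 1$, we have

$$\mathbf 1_{n\le k}\,(n-m-1)\le(k-1-m)_+-(k-n)_+-\mathbf 1_{n\le k\le m}. \tag{12}$$

Indeed, for $n>k$ the right side is non-negative. For $n\le k$, the two sides agree if $m<k$, while for $m\ge k$ the inequality reduces to $k-1-m\le-1$. Multiplying Eq. (12) by $w_{nm}$ and summing yields

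$$J_k\le\sum_{j=1}^{k-2}\operatorname{tr}[P_jD]-\operatorname{tr}[P_{k-1}A]-\operatorname{tr}[\bar P_{k-1}L^\dagger P_kL]. \tag{13}$$

Now assume $\Delta\le0$. The entries of $D$ are then non-increasing. Ky Fan's principle [10] states that $\operatorname{tr}[P_jD]$ is at most the sum of the $j$ largest eigenvalues of $D$, so $\operatorname{tr}[P_jD]\le a_j$. Moreover, concavity and $a_{N-3}\le a_{N-2}$ imply $a_0\le a_1\le\dots\le a_{N-2}$, and $\kappa_{N-1}\ge0$ means $a_{N-1}\ge a_{N-2}/2$.

Define $\mu\equiv a_{k-2}$ and $B\equiv\sum_{n=1}^{k-1}(\mu-a_{n-1})|n\rangle\langle n|\ge0$. Comparing diagonal entries shows that

$$A\ge\mu-B-\frac\mu2|N\rangle\langle N|. \tag{14}$$

Since $(k-1)\mu-\operatorname{tr}B=\sum_{j=1}^{k-2}a_j$, Eq. (13) becomes

$$J_k\le\frac\mu2\langle N|P_{k-1}|N\rangle-\operatorname{tr}\big[\bar P_{k-1}(B+L^\dagger P_kL)\big]. \tag{15}$$

To control the last term, we construct a projector $\Pi$ of rank $k-1$ such that

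$$\Pi|N\rangle=0\quad\text{and}\quad B+L^\dagger P_kL\ge\frac\mu2\,\Pi. \tag{16}$$

Let $h$ be the smallest index with $a_h\ge\mu/2$. Then $1\le h\le k-2$, and $a_n\ge\mu/2$ for all $h\le n\le N-1$. The projector $\Pi'$ onto the levels $1,\dots,h-1$ satisfies $B\ge\mu\Pi'/2$.

The span of the levels $h+1,\dots,N$ has codimension $h$. Its intersection with the range of $P_k$ therefore contains a subspace of dimension $k-h$. The projector $R$ onto this subspace obeys $R\le P_k$ and $RLL^\dagger R\ge\mu R/2$. The operator $L^\dagger RL$ has the same nonzero eigenvalues as $RLL^\dagger R$. Hence

$$L^\dagger P_kL\ge L^\dagger RL\ge\frac\mu2\,\Pi'',$$

where $\Pi''$ projects onto the range of $L^\dagger R$. This range has dimension $k-h$ and lies in the span of the levels $h,\dots,N-1$. Thus $\Pi\equiv\Pi'+\Pi''$ is a projector of rank $k-1$ with the properties (16).

Because $\Pi$ and $P_{k-1}$ have equal rank,

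$$\operatorname{tr}[\bar P_{k-1}\Pi]=\operatorname{tr}[P_{k-1}(1-\Pi)]\ge\langle N|P_{k-1}|N\rangle.$$

Equations (15) and (16) now give $J_k\le0$, as claimed.

For comparison, the constants $\Phi_k$ of Ref. [7] result from maximizing each term of $\sum_{j<k}\operatorname{tr}[P_jD]-\operatorname{tr}[P_kA]$ separately. This expression vanishes in the energy basis. Consequently $\Phi_{\max}\equiv\max_k\Phi_k$ is zero if the ladder is concave with $a_{N-2}\le a_{N-1}$, and positive otherwise.

### C. Derivation of the Converse

We next expand $\mathcal J$ around passive states, use the result to complete the proof of Eq. (7), and then turn it into working cycles.

*Weak rotations.* For real amplitudes $y_j$, with $y_0\equiv y_N\equiv0$, let

$$X\equiv\sum_{j=1}^{N-1}y_j\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big),\qquad U\equiv e^{\epsilon X},$$

and take $|r_n\rangle=U|n\rangle$. Terms with $n=m+1$ do not contribute to $\mathcal J$. For all others, $w_{nm}=\epsilon^2|\langle n|[L,X]|m\rangle|^2+O(\epsilon^3)$. With $u_j\equiv\ell_jy_j$, the only nonzero elements of the commutator are

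$$\langle j+1|[L,X]|j-1\rangle=\ell_jy_{j-1}-\ell_{j-1}y_j,\qquad\langle j|[L,X]|j\rangle=u_j-u_{j-1}.$$

Therefore $\mathcal J=\epsilon^2G+O(\epsilon^3)$, with the gain

$$G=\sum_{j=2}^{N-1}[(\nu+1)r_{j+1}-\nu r_{j-1}](\ell_jy_{j-1}-\ell_{j-1}y_j)^2-\sum_{j=1}^Nr_j(u_j-u_{j-1})^2. \tag{17}$$

The two squares differ by $(a_{j-1}-a_j)(y_j^2-y_{j-1}^2)$. At $\nu=0$, we thus obtain

$$G=\sum_{j=1}^{N-1}r_{j+1}(a_{j-1}-a_j)(y_j^2-y_{j-1}^2)-\sum_{j=1}^Nd_j(u_j-u_{j-1})^2. \tag{18}$$

*Exactness of Eq. (7).* Suppose first that $\kappa_k<0$. Choose $y_k=1$, all other amplitudes zero, and $r_n=1/N$. Equation (17) gives $G=-\kappa_k/N>0$ for every $\nu$.

Suppose next that $a_{N-3}>a_{N-2}$. Choose $u_{N-2}=u_{N-1}=1$, all other amplitudes zero, $r_N=0$, and $r_n=1/(N-1)$ for $n<N$. Only the term $j=N-2$ of the first sum survives in Eq. (18), so

$$G=\frac{a_{N-3}-a_{N-2}}{(N-1)\,a_{N-2}}>0.$$

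In both cases, $G$ stays positive for nearby non-degenerate spectra and small $\nu>0$. This completes the proof of Eq. (7).

*Cycles.* Assume that $G>0$ when $r$ is the spectrum of the Gibbs state $\rho_{\rm h}$ at a finite temperature $T_{\rm h}$ and $\nu$ corresponds to a temperature $T_{\rm c}$. Fix a small $\epsilon$ with $\mathcal J>0$ and repeat the following steps: relaxation at $T_{\rm h}$ for a time $t_{\rm h}$, the pulse $U$, relaxation at $T_{\rm c}$ for a time $t_{\rm c}$, and the pulse $U^\dagger$.

Let $\sigma_t$ be the state during the cold stroke. The two pulses together extract the work

$$W=\operatorname{tr}\big[(H-UHU^\dagger)(\sigma_{t_{\rm c}}-\sigma_0)\big]. \tag{19}$$

If $\sigma_0=U\rho_{\rm h}U^\dagger$, then $UHU^\dagger=\sum_nn|r_n\rangle\langle r_n|$ in terms of the eigenvectors of $\sigma_0$. Hence $W=t_{\rm c}\mathcal J+O(t_{\rm c}^2)$, which is positive for small $t_{\rm c}$.

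To close the cycle in finite time, we use Spohn's theorem [11]. It states that a finite-dimensional Lindblad semigroup relaxes to a unique state if its jump operators span a self-adjoint set with trivial commutant. This condition holds here. An operator commuting with $L^\dagger$ preserves its kernel, which is spanned by $|1\rangle$. If it also commutes with $L$, it acts as the same scalar on every $L^n|1\rangle$.

For large $t_{\rm h}$, the map over one period is therefore a strict contraction. Its fixed point, taken at the end of the hot stroke, tends to $\rho_{\rm h}$ as $t_{\rm h}\to\infty$. Thus $W>0$ in the periodic state for a finite $t_{\rm h}$. For small $\epsilon$ and $t_{\rm c}$ and large $t_{\rm h}$, this state remains close to $\rho_{\rm h}$ at all times, so its populations are never inverted.

The pulses couple only neighboring levels and hence correspond to a resonant signal. For $\gamma\ll\omega$, the cold stroke may also last many signal periods, because the free evolution commutes with the dissipator and drops out after each full period. Gain without inversion is known in other settings [12], including pulsed work extraction in the spin-boson model [13].

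*Condition (8).* As $T_{\rm h}\to\infty$, the Gibbs spectrum becomes uniform. Driving only the transition $k$ then gives $G\to-\kappa_k/N>0$ at any fixed $T_{\rm c}$.

*Condition (9).* We may assume that the ladder is concave, since otherwise Eq. (8) applies. Let $s\equiv a_k/a_{k+1}-1>0$. Concavity gives $a_{j-1}-a_j\ge sa_j$ for $k<j\le N-1$. Choose $T_{\rm h}=b$ and $u_j=\min\{(j-k)_+,b\}$ for $j\le N-1$. For $k<j\le N-1$, we then have $y_j^2-y_{j-1}^2\ge(u_j^2-u_{j-1}^2)/a_j\ge0$. Equation (18) with $r_n\propto e^{-n/b}$ yields

$$G\ge sb^2r_{k+b+1}-(r_{k+1}-r_{k+b+1})-b^2r_N\ge(sb^2-e)\,r_{k+b+1}>0. \tag{20}$$

Here we used $r_{k+1}=e\,r_{k+b+1}$ and $b^2r_N\le r_{k+b+1}$, which follows from the second inequality in Eq. (9). The gain remains positive for small $T_{\rm c}>0$.

*Continuous profiles.* If $f$ is positive, concave and non-decreasing, then $\Delta\le0$ for every $N$. Conversely, suppose that amplification fails for infinitely many $N$. These ladders are concave, and so is their limiting profile $f$. They also violate Eq. (9). For $0<x<x'<1$, $b=\lceil N^{2/3}\rceil$ and large $N$, this means $a_k/a_{k+1}\le1+e/b^2$ for all $1\le k\le x'N$. Therefore

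$$a_{\lfloor xN\rfloor}/a_{\lfloor x'N\rfloor}\le(1+e/b^2)^N\to1,$$

and $f$ is non-decreasing.

*Spontaneous inversion.* For an undriven diagonal state with populations $p_n$, the differences $g_n\equiv p_n-p_{n+1}$ obey

$$\dot g_n=\kappa_np_{n+1}+\nu a_{n-1}g_{n-1}+(\nu+1)a_{n+1}g_{n+1}-(2\nu a_n+a_{n-1})g_n. \tag{21}$$

For a concave ladder, the source terms and the off-diagonal coefficients of this linear system are non-negative, so the conditions $g_n\ge0$ are preserved. If $\kappa_n<0$, the uniform state becomes inverted at once. By continuity, a sufficiently hot Gibbs state also becomes inverted. The passivity condition of Ref. [8] thus extends to arbitrary temperature profiles.

## IV. Examples

### A. Three-Level Amplifier

For $N=3$, our results show that amplification is possible if and only if

$$\ell_2>\sqrt2\,\ell_1\quad\text{or}\quad\ell_2<\ell_1/\sqrt2. \tag{22}$$

The first threshold is the one that Ref. [7] found to be tight. On the other branch, $\Phi_{\max}$ is positive for all $\ell_2<\ell_1$. The candidates with $\ell_1/\sqrt2\le\ell_2<\ell_1$ pass that test but cannot produce ergotropy.

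We can also determine the required temperatures. *A three-level amplifier operating within the range $T_{\rm c}\le T\le T_{\rm h}$ exists if and only if $T_{\rm h}>2T_{\rm c}$.*

Write $q\equiv e^{-1/T}$, so that this condition reads $q_{\rm h}^2>q_{\rm c}$. If it holds, Eq. (17) with $y_1=1$ and $y_2=0$ gives a positive gain whenever

$$\frac{a_2}{a_1}>\frac{(1+q_{\rm h})(1-q_{\rm c})}{q_{\rm h}^2-q_{\rm c}}. \tag{23}$$

If it fails, then $q_{\rm h}^2\le q\le q_{\rm h}$ at all times. Let $r^*\propto(1,q_{\rm h},q_{\rm h}^2)$ be the hot Gibbs spectrum, and put $x\equiv r_1^*-r_1$ and $z\equiv r_3-r_3^*$, so that $r_2-r_2^*=x-z$. We use the storage function $F=\min\{x+z,x,z\}$. On normalized spectra, its three branches can be assigned the gradients $K=(0,1,2)$, $(0,1,1)$ and $(0,0,1)$.

Each term of Eq. (5) is a non-negative multiple of $(K_n-K_m-1)(r_n-qr_m)$. Terms with $n\le m$ are therefore non-positive. For each branch, only one term with $n>m$ has a nonzero coefficient.

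- If $F=x+z$, then $x,z\le0$. The term is proportional to $r_3-qr_1\le r_3^*-q_{\rm h}^2r_1^*=0$.
- If $F=x$, then $z\ge0$ and $x\le z$. The term is proportional to $qr_2-r_3\le q_{\rm h}r_2^*-r_3^*=0$.
- If $F=z$, then $x\ge0$ and $z\le x$. The term is proportional to $qr_1-r_2\le q_{\rm h}r_1^*-r_2^*=0$.

Thus $\mathcal J^K\le0$, and $W\le0$ for all rates and all protocols.

### B. Concave Ladders

Concave ladders with $\Delta>0$ can produce ergotropy although they never invert spontaneously. We now show that some of them amplify and others do not.

*A five-level amplifier.* The rates $(a_1,\dots,a_4)=(4,3,2,1)$ are concave. For $(u_1,\dots,u_4)=(0,1,2,2)$ and $r_n\propto q_{\rm h}^n$, Eq. (18) gives

$$G=-r_2+\tfrac13r_3+\tfrac83r_4-2r_5=\tfrac13r_2(1-q_{\rm h})(6q_{\rm h}^2-2q_{\rm h}-3). \tag{24}$$

This ladder therefore amplifies for $(1+\sqrt{19})/6<q_{\rm h}<1$ and sufficiently low $T_{\rm c}$.

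*A four-level ladder that cannot amplify.* The rates $(1+\delta,1,3/4)$ are concave for $0\le\delta\le1/4$ and have $\Delta=\delta$. We prove that $W\le0$ for all protocols if $\delta$ is small enough. The storage function is

$$F=\sum_nnr_n-c\,(d_3-Md_2)_+, \tag{25}$$

where we choose first $M>2$ large, then $c>0$ small, and finally $\delta>0$ small. We will use the identity

$$J_4=\sum_{j=1}^3\big(\operatorname{tr}[P_jD]-a_j\big)\le0, \tag{26}$$

which follows from $n-m=\sum_{j=1}^3(\mathbf 1_{m\le j}-\mathbf 1_{n\le j})$ and Ky Fan's principle.

Consider first the region $d_3\le Md_2$, where $K_n=n$. The argument of Sec. III B applies to $k=3$, except that Eq. (14) needs the additional term $-\delta|3\rangle\langle3|$ on its right side. Hence $J_3\le\delta\langle3|P_2|3\rangle$.

Equation (11) shows that $-J_2\ge\|P_1L\|_2^2+\|P_2L\bar P_1\|_2^2$ in the Hilbert–Schmidt norm. Furthermore, $L^2|1\rangle=\ell_1|3\rangle$, and $L$ has operator norm $\ell_1$. Splitting $P_2L^2=P_2LP_1L+P_2L\bar P_1L$ therefore gives

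$$\langle3|P_2|3\rangle\le\big(\|P_1L\|_2+\|P_2L\bar P_1\|_2\big)^2\le-2J_2.$$

It follows that $\mathcal J\le(1-2\delta M)\,d_2J_2\le0$ for $\delta\le1/(2M)$.

In the region $d_3>Md_2$, the gradient is $K=(1,\,2+cM,\,3-c(M+1),\,4+c)$. The coefficients $K_n-K_m-1$ for $(n,m)=(2,1),(3,2),(4,3)$ are $cM$, $-c(2M+1)$ and $c(M+2)$. For small $c$, all others have the sign of $n-m-1$ and modulus at least $c(M+2)$.

We begin with the part of Eq. (5) proportional to $\nu$, in which only the term $(3,2)$ can be positive. Since $L$ and $L^\dagger$ have no common eigenvector, compactness provides a constant $\theta>0$ such that $\sum_{m\le3}(w_{4m}+w_{m4})\ge\theta$ for all bases and all $0\le\delta\le1/4$. With $w_{32}\le5/4$, this part is at most

$$\nu c\,\big[\tfrac54(2M+1)\,d_2-(M+2)\,\theta\,d_3\big],$$

which is non-positive if $M\ge5/(2\theta)$.

The remaining part of Eq. (5) equals

$$d_1J_1^K+d_2\,(J_2^K+MJ_3^K)+(d_3-Md_2)\,J_3^K+d_4J_4^K, \tag{27}$$

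where $J_k^K\equiv\sum_{n\le k}\sum_m(K_n-K_m-1)w_{nm}\equiv J_k+c\Lambda_k$. The sum $J_1^K$ contains no positive coefficient. At $\delta=0$, the energy basis $|r_n\rangle=|n\rangle$ gives

$$\Lambda_2+M\Lambda_3=-M^2,\qquad\Lambda_3=-M-1,\qquad\Lambda_4=(2-M)/4,$$

all of which are negative.

At $\delta=0$, the functions $J_3$ and $J_4$ vanish only in this basis, up to phases. For $J_4$, this follows from Eq. (26), because $D$ is non-degenerate. If $J_3=0$, every inequality in Sec. III B must be saturated. Equation (12) is strict for $n\le3$ and $m=4$, so $|r_4\rangle$ is an eigenvector of $L$ and hence equals $|4\rangle$. Equality in Ky Fan's bound gives $|r_1\rangle=|1\rangle$. Equation (15) then forces $P_3L|r_3\rangle=0$, so $|r_3\rangle=|3\rangle$.

Thus $J_2+MJ_3$, $J_3$ and $J_4$ are non-positive, and their corrections of order $c$ are negative wherever they vanish. The set of bases is compact, so $J_2^K+MJ_3^K$, $J_3^K$ and $J_4^K$ are strictly negative for all bases once $c$ is small. They remain so for small $\delta>0$. Hence $\mathcal J^K\le0$ in both regions, and $W\le0$.

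## V. Concluding Perspectives

Reference [7] considered the weights $\ell_n=n^\alpha$ and excluded the range $0\le\alpha\le1/2$. This family is now fully classified. For $\alpha>1/2$ we have $\kappa_1<0$, and for $\alpha<0$ and $N\ge4$ we have $\kappa_2<0$. Every exponent outside $[0,1/2]$ therefore gives an amplifier when $N\ge4$. For $N=3$, Eq. (22) requires $|\alpha|>1/2$.

The same work asked whether spontaneous inversion generally requires rates that either decrease or grow at least linearly. Equation (21), like the zero-temperature result of Ref. [8], shows that curvature is the deciding property. For instance, the rates $(4,5,7)$ increase while $a_n/n$ decreases. Since $\kappa_2=-1$, this ladder both inverts and amplifies.

The criterion (7) settles ergotropy production for every finite ladder. For cyclic operation, one class remains without a closed-form classification: concave ladders with $a_{N-3}>a_{N-2}$ that do not meet condition (9). Section IV B shows that both outcomes occur in this class. Within it, a positive gain (17) at a Gibbs spectrum certifies an amplifier, while a suitable storage function rules one out. Both tools may also be useful for media with unequal level spacings or several dissipation channels.
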